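# Scalar cosmologies with matter and curvature: classification of the integrable cases for first integrals of any degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fermi, Gengo and Pizzocchero listed solvable cosmologies containing a scalar field, a fluid with $p=w\rho$ and spatial curvature. All of them have a first integral of degree at most two in the velocities. We treat the converse problem, for arbitrary smooth potentials and polynomial integrals of arbitrary degree. For flat universes with dust we prove that their list is complete, in every dimension. For an infinite sequence of values of $w$, including radiation in $3+1$ dimensions, we reduce the flat problem to polynomial potentials. For curved universes in $3+1$ dimensions and $-1\le w\le1$ we obtain a complete classification. A non-constant potential can be integrable only for $w=\pm1/3$ or $w=5/9$. The last case has a quartic integral and is missing from their list.

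**Keywords:** scalar field cosmologies, exact solutions, polynomial first integrals, homogeneous potentials.

## 1. Introduction

**Integrable scalar cosmologies.** Fré, Sagnotti and Sorin [2] found nine classes of potentials for which a flat Friedmann–Lemaître–Robertson–Walker (FLRW) universe containing only a scalar field is solvable by quadratures. Fermi, Gengo and Pizzocchero [1] determined when the coordinate changes of [2] still work after a fluid or curvature is added. Their method gives sufficient conditions for integrability. It says nothing about other potentials, or about integrals of higher degree.

**Earlier classifications.** Without matter and curvature, Sokolov and Sorin [3] classified the linear and quadratic integrals and studied the cubic ones. Chiba and Houri [4] classified a type of conformal symmetry of the same system, and left the curved case open. With dust, the potentials having quadratic integrals were found by Paliathanasis, Tsamparlis and Basilakos [5]. These results all bound the degree of the integral. Non-integrability theorems without such a bound are known for specific polynomial potentials [6].

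A flat cosmology with one fluid is equivalent to a planar mechanical system with a homogeneous potential. Results on such systems usually bound the degree of the integral [7, 8], or assume that the potential is polynomial or rational [9–11].

**The present paper.** We assume only that the potential is smooth on some interval, and we put no bound on the degree. We prove the following.

- Let the space be flat and let $\kappa=2(1+w)/(1-w)$ be a positive integer. Then an integrable potential is constant, belongs to one explicit family with a quadratic integral, or corresponds to a polynomial of degree $\kappa$ in the plane (Theorem 1). For dust this gives the complete list.
- In $3+1$ dimensions with non-zero curvature, we find all integrable potentials for every $w\in[-1,1]$ (Theorem 2). In particular, no non-constant potential is integrable with dust and curvature.
- No non-constant potential is integrable in a flat $3+1$ universe containing both dust and radiation (Corollary 2).

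The step that makes arbitrary degrees tractable is Proposition 1. It factors out of an integral the manifold of orbits issuing from the Big Bang. The factor is again an integral, and its leading term is linear in the momentum of the field.

Several auxiliary ideas are borrowed:

- Factors of integrals are treated as Darboux polynomials, following [12].
- The exchange of energy and coupling constant comes from [13].
- The last step of Lemma 1(iii) is Ziglin's reduction [14].
- Subsection 3.6 adapts the relation between Darboux points found in [9].
- Section 4 uses complex Poincaré–Melnikov integrals.

**Organization of the paper.** Section 2 fixes the framework. Section 3 treats flat universes and Section 4 adds curvature. Appendix A proves two lemmas, and Appendix B verifies the quartic integral.

**Final remarks.** (a) For $\kappa\ge3$, Theorem 1 leaves a finite-dimensional space of polynomial potentials, which we do not classify here. For radiation in $3+1$ dimensions ($\kappa=4$) this remaining problem is the subject of [9, 10].

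(b) Flat models with other values of $w$, curved models in other dimensions, and non-polynomial integrals are not covered.

(c) The flat limit of the case $w=5/9$ is the mechanical system found in [15]. We have not found its extension with the curvature term in the literature.

## 2. The reference framework

### 2.1 The model

The spacetime has dimension $n+1$, lapse $e^{B}$ and scale factor $e^{A/n}$. In the dimensionless variables of [1], the evolution is governed by

$$\mathcal L=\tfrac12e^{A-B}(\dot\varphi^2-\dot A^2)-e^{A+B}V(\varphi)-\tfrac{n^2\Omega}{2}e^{B-wA}+\tfrac{n^2k}{2}e^{B+(n-2)A/n},\tag{2.1}$$

together with the constraint of zero energy. Here $k$ is the curvature, $B=B(A,\varphi)$ is a gauge function, and $\Omega$ is the integration constant of the continuity equation of the fluid. The constraint expresses $\Omega$ as a function of $(A,\varphi,\dot A,\dot\varphi)$.

**Definition.** Fix $n,w,k$ and a smooth $V$ on an open interval. The model is *integrable* if it has a constant of motion that is polynomial in $\dot A,\dot\varphi$, with smooth coefficients, and is not a function of $\Omega$ alone.

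This notion is gauge independent, and it implies Liouville integrability.

### 2.2 Motion in the Minkowski plane

For $w\ne1$, choose $B=wA$ and put

$$\gamma=\tfrac{1-w}2,\qquad r=e^{\gamma A},\qquad\theta=\gamma\varphi,\qquad\kappa=\tfrac{1+w}{\gamma},\qquad f(\theta)=-\gamma^2V(\theta/\gamma).$$

We use the coordinates $x=r\cosh\theta$, $y=r\sinh\theta$, $u=x+y$, $v=x-y$, and write

$$K=\tfrac12\dot u\dot v,\qquad M=x\dot y-y\dot x=r^2\dot\theta .$$

The model becomes the Hamiltonian system

$$H=K+r^\kappa f(\theta)+\tfrac12\gamma^2n^2k\,r^{(w+1-2/n)/\gamma},\tag{2.2}$$

whose energy is $\gamma^2n^2\Omega/2$.

For any $H=K+U$ the equations of motion are $\ddot x=-U_x$, $\ddot y=U_y$. Equivalently $\ddot u=-2U_v$, $\ddot v=-2U_u$, and $\dot M=U_\theta$. Poisson brackets are normalized by $\dot G=\{G,H\}$.

### 2.3 General facts on integrals

An *integral* is a constant of motion that is polynomial in the velocities. We allow complex coefficients. An integral is *trivial* if it is a polynomial in $H$.

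By time reversal we may assume $I=I_0+I_1+\cdots$, with $I_j$ homogeneous of degree $N-2j$ in the velocities. Then

$$\{I_0,K\}=0,\qquad\{I_j,K\}+\{I_{j-1},U\}=0.\tag{2.3}$$

If $U$ is multiplied by a constant $c\neq0$, then $\sum c^jI_j$ is an integral of the new system.

Let $\mathcal R$ be the algebra of finite sums of terms $u^av^b(\log u)^i(\log v)^j$, with $a,b$ real. When the coefficients of $I$ lie in $\mathcal R$, we can write $I$ as a finite sum of terms $e^{\lambda\theta}\theta^ig(r,\dot r,M)$. We call $\lambda$ the *exponent* of such a term.

**Lemma 1.**

(i) *$I_0$ is a polynomial in $M,\dot u,\dot v$. If $U$ is analytic, or lies in $\mathcal R$, then so do the coefficients of $I$.*

(ii) *If $U=r^\kappa f(\theta)$, $\kappa>0$, has a non-trivial integral, then it has one with $I_0=M^mQ(\dot u,\dot v)$ and with $I_j$ homogeneous of degree $m+j\kappa$ in the position. Moreover $I_0$ is not a multiple of a power of $K$.*

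(iii) *Suppose that $K+U+\varepsilon W$ has a non-trivial integral of degree at most $N$ for infinitely many $\varepsilon$. Then it has an integral that is polynomial in $\varepsilon$ and is non-trivial at $\varepsilon=0$.*

**Lemma 2.** *Let $U=f_0r^\kappa$ with $f_0\neq0$ and $\kappa>0$. If $e^{\lambda\theta}g(r,\dot r,M)$ is a non-zero integral with $\lambda\ne0$, then $\kappa=2$ and $\lambda$ is even. For $\kappa\neq2$, every integral is a polynomial in $M$ and $H$.*

Both lemmas are proved in Appendix A.

## 3. Spatially flat cosmologies

Throughout this section $k=0$ and $U=r^\kappa f(\theta)$.

**Theorem 1.** *Let $\kappa$ be a positive integer, that is $w=\frac{\kappa-2}{\kappa+2}\in\{-\frac13,0,\frac15,\frac13,\frac37,\dots\}$. If the model is integrable, then one of the following holds.*

(a) *$f$ is constant.*

(b) *For some non-zero real function $q=q_+e^\theta+q_-e^{-\theta}$,*
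$$qf''-(2\kappa+1)q'f'+\kappa(\kappa+1)qf=0.\tag{3.1}$$

(c) *$f$ is a linear combination of $e^{(\kappa-2j)\theta}$, $0\le j\le\kappa$. Equivalently, $U$ is a polynomial.*

*Conversely, (a) and (b) are integrable, and so is (c) when $\kappa\le2$.*

Up to translation and reflection of $\theta$, the solutions of (3.1) are

$$c_1\cosh^{2\kappa+2}\tfrac\theta2+c_2\sinh^{2\kappa+2}\tfrac\theta2,\qquad\operatorname{Re}\big[C(1+i\sinh\theta)^{\kappa+1}\big],\qquad c_1e^{\kappa\theta}+c_2e^{(\kappa+1)\theta},$$

for $q=\sinh\theta,\ \cosh\theta,\ e^\theta$ respectively. These are the cases 7(ii), 8(ii) and 2(v) of [1].

**Corollary 1.** *In any dimension, a flat universe with dust is integrable if and only if, up to translation and reflection of $\varphi$, the potential is one of*

$$V_0+V_1e^\varphi+V_2e^{-\varphi},\qquad V_1\cosh^6\tfrac\varphi4+V_2\sinh^6\tfrac\varphi4,$$

$$\operatorname{Re}\big[C(1+i\sinh\tfrac\varphi2)^3\big],\qquad V_1e^\varphi+V_2e^{3\varphi/2}.$$

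This is the case $\kappa=2$ of Theorem 1. The rest of the section proves the theorem.

### 3.1 The integrable families

In case (a), $M$ is conserved. In case (b), let $\ell(x,y)=rq(\theta)$, which is a linear form. Differentiation shows that

$$I=M\,\ell(\dot x,\dot y)-\frac{r^{\kappa+1}qf'}{\kappa+1}\tag{3.2}$$

is conserved precisely when (3.1) holds. This is the classical parabolic integral [7].

For $\kappa=1$, case (c) is contained in (b), with $q=f'$. For $\kappa=2$ and $U=\alpha u^2+\beta v^2+cuv$ with $(\alpha,\beta)\neq(0,0)$, an integral is

$$\alpha\dot u^2+\beta\dot v^2+2c(\alpha u^2+\beta v^2)+8\alpha\beta uv .$$

### 3.2 A residue condition

For the necessity, take $I$ as in Lemma 1(ii) and put $q(\theta)=Q(e^\theta,e^{-\theta})$.

Let $G$ be a phase-space function, homogeneous of integer degree in the position. Evaluate it on a free trajectory $\mathbf x+t\dot{\mathbf x}$ whose direction lies in the domain of $U$. Taylor's formula gives an expansion in integer powers of $t$ as $t\to+\infty$. Let $\operatorname{Res}G$ be the coefficient of $1/t$.

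Time derivatives have no residue, so $\operatorname{Res}\{G,K\}=0$. The free flow is canonical and preserves $I_0$. Hence (2.3) gives

$$\{I_0,\operatorname{Res}U\}=\operatorname{Res}\{I_0,U\}=0.$$

Write $(\dot u,\dot v)=(pe^\psi,pe^{-\psi})$. Then, with a non-zero constant,

$$\operatorname{Res}U=\text{const}\cdot M^{\kappa+1}p^{-\kappa-2}(\mathcal Df)(\psi),\qquad\mathcal D=\prod_{j=0}^\kappa(\partial_\theta-\kappa+2j).$$

The residue is a linear differential operator in $f$, so it suffices to check this on $U=u^av^b$ with $a+b=\kappa$. Choose the time origin where $u=0$. The residue is then $\binom b{\kappa+1}\dot u^a\dot v^{b-\kappa-1}v^{\kappa+1}$ with $v=2M/\dot u$, as claimed.

The variables $M$ and $\psi$ are conjugate and commute with $p$. We conclude that

$$m\,q\,(\mathcal Df)'=(\kappa+1)\,q'\,\mathcal Df.\tag{3.3}$$

If $m=0$, then $q$ is not constant. So $\mathcal Df=0$, which is case (c). If $m\ge1$, then (3.3) shows that $f$ is analytic between consecutive zeros of $q$.

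### 3.3 Factorization of the integral

**Proposition 1.** *Let $\kappa>0$ be real and $f$ analytic. If there is an integral as in Lemma 1(ii) with $m\ge1$, then on a subinterval there is one with $m=1$.*

*Proof.* Put $\xi=\dot r$, $\eta=M/r$, $\zeta=r^\kappa$ and $\Delta=r\,d/dt$. Then

$$\Delta\theta=\eta,\quad\Delta\xi=-\eta^2-\kappa\zeta f,\quad\Delta\eta=-\xi\eta+\zeta f',\quad\Delta\zeta=\kappa\xi\zeta.\tag{3.4}$$

Let $\mathbb F$ be the field of meromorphic functions of $\theta$. We have $I=r^mG$, where $G\in\mathbb F[\xi,\eta,\zeta]$ is homogeneous of degree $N$ if $\zeta$ is given degree two. Moreover

$$\Delta G=-m\xi G,\qquad G|_{\zeta=0}=\eta^mQ.$$

The factor $Q$ is not divisible by $\eta$, because $q\not\equiv0$.

Set $s=\eta/\xi$, $z=\zeta/\xi^2$ and $G=\xi^Ng$. The derivation $\Delta_1=\xi^{-1}\Delta$ satisfies

$$\Delta_1\theta=s,\qquad\Delta_1s=-s+zf'+s(s^2+\kappa zf),\qquad\Delta_1z=z(\kappa+2s^2+2\kappa zf),$$

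$$\Delta_1g=\big(-m+N(s^2+\kappa zf)\big)g.$$

There is a formal invariant surface $s=\sigma=\sum_{j\ge1}\sigma_j(\theta)z^j$. Indeed, at order $z^j$ the invariance equation expresses $(j\kappa+1)\sigma_j$ through the earlier coefficients. This surface consists of the orbits issuing from $r=0$.

Put $\chi=s-\sigma$, so that $\Delta_1\chi=\chi\,(-1+O(z,\chi))$. Expand

$$g=\chi^i\big(c(\theta)z^l+O(z^{l+1})\big)+O(\chi^{i+1}),\qquad c\ne0.$$

The coefficient of $\chi^iz^l$ in the equation for $g$ gives $-i+l\kappa=-m$. Hence $i\ge m$, so $\sigma$ is a root of $g$ of multiplicity at least $m$.

Let $\Gamma$ be the irreducible factor of $G$ that has this root. Irreducible polynomials have simple roots, and distinct ones have no common root. Therefore $\Gamma^m$ divides $G$.

The restriction $\Gamma|_{\zeta=0}$ vanishes at $\eta=0$, and its $m$-th power divides $\eta^mQ$. After normalization by an element of $\mathbb F$, we get $\Gamma|_{\zeta=0}=\eta\,Q_1(\dot u,\dot v)$, where $Q_1$ is a factor of $Q$.

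Since $G$ divides $\Delta G$, its irreducible factor satisfies $\Delta\Gamma=\Lambda\Gamma$. Here $\Lambda$ has degree one, so it does not contain $\zeta$. At $\zeta=0$, the function $r\Gamma=MQ_1$ is conserved by the free flow. This forces $\Lambda=-\xi$. Thus $r\Gamma$ is an integral with leading term $MQ_1$. ∎

We now take $m=1$ and use $q$ for the new integral. Equation (3.3) becomes

$$\mathcal Df=c\,q^{\kappa+1}.\tag{3.5}$$

So $f$ is an exponential polynomial on each of its intervals of analyticity. By smoothness at the common endpoints, it is the same one on all of them. Thus $U\in\mathcal R$, and by Lemma 1(i) the integral extends to all complex $\theta$.

If $c=0$ we are in case (c). From now on $c\ne0$. As $f$ is real, we may take $q$ real.

### 3.4 The exponents of $q$

We show that all exponents of $q$ lie in $[-1,1]$. Suppose that the largest one is $\alpha\ge2$; the other end follows by reflection. After normalization, (3.5) gives $f=e^{\lambda\theta}+{}$terms of lower exponent, with $\lambda=\alpha(\kappa+1)>\kappa+2$.

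For each $T$, the function $\sum_je^{-j\lambda T}I_j(\theta+T)$ is an integral for $e^{-\lambda T}f(\theta+T)$. Its leading coefficient as $T\to+\infty$ is therefore a non-zero integral for the monomial

$$U=u^av^b,\qquad b=\tfrac12(\kappa-\lambda)<-1.$$

This integral has no logarithms and is homogeneous in $u$ and $v$ separately. So it is a monomial in $u,v$ times a polynomial in $X=\dot u/u$, $Y=\dot v/v$ and $Z=U/(uv)$.

Divide it by the highest possible power of $H=uv(Z+XY/2)$, and call the result $J$. The leading term of $J$ is a multiple of $M^{m'}\dot u^{n_1}\dot v^{n_2}$, where $m'=1+j\kappa\ge1$ for some $j$. Equation (3.3) for $J$ reads $m'\lambda=(\kappa+1)(n_1-n_2)$. Hence $n_1>0$.

On $H=0$ we have $J=u^{m'+n_1}v^{m'+n_2}P(X,Y)$, where $P\ne0$ is homogeneous of degree $m'+n_1+n_2$. The motion there is $\dot X=X(bY-X)$, $\dot Y=Y(aX-Y)$. So

$$\big((m'+n_1)X+(m'+n_2)Y\big)P+X(bY-X)P_X+Y(aX-Y)P_Y=0.$$

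If $X^i$ is the lowest power of $X$ in $P$, its coefficient gives $(b+1)i=n_1$. This is impossible, because $b+1<0$ and $n_1>0$.

The exponents of $q$ all have the parity of $N-1$. Hence either $q=q_+e^\theta+q_-e^{-\theta}$ and $N$ is even, or $q$ is constant and $N$ is odd.

### 3.5 The case $q_+q_-\neq0$

After a complex translation of $\theta$, we have $I_0=FK^l$ with $F=M\dot y$.

The potentials $U_\pm=(r\pm x)^{\kappa+1}/r$ satisfy (3.1) with $q=\sinh\theta$, and they are not polynomials. By (3.3), $\mathcal D$ maps their angular parts to non-zero multiples of $\sinh^{\kappa+1}\theta$. The combination $R=U_++(-1)^\kappa U_-$ is a polynomial with $R(x,0)\ne0$. Hence

$$U=c_1U_-+c_2R+P,\qquad c_1\ne0,$$

where $P$ is a homogeneous polynomial divisible by $y$. We show that $P=0$, which gives case (b).

Suppose instead that the term of $P$ with the lowest power of $y$ is $P_*=c_3x^{\kappa-j}y^j$, with $1\le j\le\kappa$. Expand $I/H^l=F+J_1+J_2+\cdots$ by decreasing degree in the velocities. The terms of this expansion obey (2.3).

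By (3.2), the potential $U-P$ has an integral $F+W(x,y)$. Thus $G=J_1-W$ solves

$$\{G,K\}+\{F,P\}=0 .$$

Integration along free trajectories starting from $x=0$ gives a solution that is polynomial in the position and analytic near $(\dot x,\dot y)=(1,0)$. By homogeneity, $G$ differs from it by $M^{\kappa+1}$ times an analytic function of the velocity. So $G$ is polynomial in the position.

The next equation in (2.3) gives $\operatorname{Res}\{J_1,U\}=0$. We have $\{W,U\}=0$, and polynomials have no residue. Therefore

$$\operatorname{Res}\{G,U_-\}=0.\tag{3.6}$$

Evaluate (3.6) on the line $x=t$, $y=y_0+\dot yt$, at the lowest order in $(y_0,\dot y)$. At this order $\{F,P\}=(2x\dot y-y)\,\partial_yP_*$, and integration gives

$$G=(2\kappa+2-j)\int_0^tP_*(s,y_0+\dot ys)\,ds-2xP_* .$$

The term containing $M^{\kappa+1}$ has higher order, because $j\le\kappa$. Also, $U_-$ is a non-zero multiple of $y^{2\kappa+2}x^{-\kappa-2}$ at the lowest order.

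In $\{G,U_-\}=G_{\dot y}\,\partial_yU_--G_{\dot x}\,\partial_xU_-$, the second term has higher order. The derivative in $\dot y$ at fixed position is $\partial_{\dot y}-t\,\partial_{y_0}$, and it annihilates $xP_*$. So the lowest-order part of (3.6) is a non-zero multiple of the coefficient of $t^{\kappa+1}$ in

$$(y_0+\dot yt)^{2\kappa+1}\int_0^t(t-s)\,s^{\kappa-j}(y_0+\dot ys)^{j-1}\,ds.$$

For $y_0,\dot y>0$, this polynomial contains every power of $t$ from $\kappa-j+2$ to $3\kappa+2$ with a positive coefficient. Since $j\ge1$, the power $\kappa+1$ is among them. This contradicts (3.6).

### 3.6 The cases in which $q$ has no zeros

Up to reflection, (3.5) leaves three possibilities, with $c'\ne0$ and $\mathcal DP=0$:

1. $q=e^\theta$ and $f=c'e^{(\kappa+1)\theta}+P$.
2. $q=1$, $\kappa$ is odd, and $f=c'+P$.
3. $q=1$, $\kappa$ is even, and $f=c'\theta+P$.

We may assume that $f$ is not constant.

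**Lemma 3.** *At every complex point where $f'=0$ and $f\ne0$, the ratio $-f''/f$ is real and at least $\kappa(\kappa+1)$.*

*Proof.* Write $I=C_0+C_1M+C_2M^2+\cdots$ and put $D=\dot r\,\partial_r-\kappa fr^{\kappa-1}\partial_{\dot r}$. The orders $M^0$ and $M^1$ of $\dot I=0$ are

$$DC_0+r^\kappa f'C_1=0,\qquad DC_1+r^{-2}\partial_\theta C_0+2r^\kappa f'C_2=0.\tag{3.7}$$

Here $C_0$ is a polynomial in $(r,\dot r)$ divisible by $r^{\kappa+1}$. Also $C_1=q\,\dot r^{N-1}\neq0$ at $r=0$.

A polynomial that is annihilated by $D$ and vanishes at $r=0$ is zero. So the first equation shows that $C_0$ vanishes at the critical point at least to the same order as $f'$. Write $C_0=f'C$. At the critical point, $DC=-r^\kappa C_1\ne0$ and

$$r^2D(r^{-\kappa}DC)=f''C.\tag{3.8}$$

On a generic level curve of $\dot r^2/2+fr^\kappa$ we have $\dot r^2\sim-2fr^\kappa$ as $r\to\infty$. On the same curve $C\sim\text{const}\cdot r^\beta$, with $\beta\ge\kappa+1$. The leading terms of (3.8) give

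$$-f''/f=\beta(2\beta-2-\kappa)\ge\kappa(\kappa+1).\qquad∎$$

**Cases 1 and 2.** Here $f$ is a Laurent polynomial in $e^\theta$. If it is a monomial, it is $c'e^{(\kappa+1)\theta}$, which belongs to (b). Otherwise, let $\lambda_-<\lambda_+$ be its extreme exponents.

Suppose first that both are non-zero. The residue theorem for $f/f'$ on a period strip gives

$$\sum\Big(-\frac f{f''}\Big)=\frac1{\lambda_-}-\frac1{\lambda_+}=\frac{\lambda_+-\lambda_-}{\lambda_+\lambda_-},$$

where the sum runs over the critical points with $f\ne0$. There are at most $\lambda_+-\lambda_-$ of them. By Lemma 3, each term lies in $\big(0,\frac1{\kappa(\kappa+1)}\big]$. Hence $\lambda_+\lambda_-\ge\kappa(\kappa+1)$.

In case 2 this is impossible, since $\lambda_-\le0\le\lambda_+$. In case 1 it forces $f=c'e^{(\kappa+1)\theta}+c''e^{\kappa\theta}$, which belongs to (b).

Suppose next that an extreme exponent vanishes. Up to reflection, $f=f_0+f_1e^{\lambda\theta}+{}$terms of higher exponent, with $f_0f_1\ne0$ and $\lambda>0$. The terms of $I$ with the lowest exponent form an integral $I^-$ of the central potential $f_0r^\kappa$.

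In case 1, both $\kappa$ and $N$ are even. The leading term of $I^-$ is $M^{1+j\kappa}$ times a polynomial in $\dot u,\dot v$ of odd degree. So the exponent of $I^-$ is odd. The coefficient of the highest power of $\theta$ in $I^-$ then contradicts Lemma 2.

In case 2, $\kappa\ne2$, so Lemma 2 shows that $I^-$ is a polynomial in $M$ and the energy. It has exponent zero and contains $I_0$. Thus the part of $C_1$ with lowest exponent is a non-zero function $h$ of $\dot r^2/2+f_0r^\kappa$.

Let $D_0$ be $D$ with $f$ replaced by $f_0$. It annihilates no non-zero polynomial divisible by $r$. So the first equation in (3.7) shows that the lowest term of $C_0$ is $e^{\lambda\theta}C$, with $D_0C=-\lambda f_1r^\kappa h$. Then $C$ satisfies (3.8) with $f=f_0$ and $f''=0$. This contradicts the estimate in Lemma 3.

**Case 3.** If $P$ is not constant, then $f'$ is a Laurent polynomial in $e^\theta$ with at least two terms. So it has a zero $\theta_0$. Along the critical points $\theta_0+2\pi ij$, the value of $f''$ is fixed while $f\to\infty$. This contradicts Lemma 3.

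If $P$ is constant, we normalize to $f=\theta$. The terms of $I$ with exponent zero then form an integral whose coefficients are polynomial in $\theta$. Divide it by the highest possible power of $H$, and let $N$ now denote the resulting degree.

Put $a=\xi/\sqrt\zeta$ and $b=\eta/\sqrt\zeta$. On $H=0$ we have $\theta=(b^2-a^2)/2$. There the integral equals $r^{1+\kappa N/2}g(a,b)$, where $g$ is a non-zero polynomial. By (3.4),

$$\nu\,(b^2g_a+ab\,g_b-d\,a\,g)=g_b,\qquad\nu=1+\tfrac\kappa2,\qquad d=\frac{1+\kappa N/2}{\nu}>0.$$

The top homogeneous part of $g$ must be a multiple of $b^d(a^2-b^2)^l$; normalize it to this. Write the part two degrees lower as $b^d(a^2-b^2)^{l-1}\Theta(a/b)$, with $\Theta$ rational. The equation gives

$$\nu\,\Theta'(s)=\frac{2l}{s^2-1}-d.$$

Rationality forces $l=0$, and then $\Theta$ is affine and non-constant. But $b^d\Theta(a/b)/(a^2-b^2)$ can be a polynomial only if $\Theta(1)=\Theta(-1)=0$. This contradiction completes the proof of Theorem 1. ∎

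## 4. Adding curvature

**Theorem 2.** *Let $n=3$, $k\ne0$ and $-1\le w\le1$, and let $V$ be smooth and non-constant. The model is integrable if and only if one of the following holds.*

(i) *$w=\pm1/3$ and, for some real constants,*
$$V=c_1\big(\alpha^2e^{4\varphi/3}+6\alpha\beta+\beta^2e^{-4\varphi/3}\big)+c_2\big(\alpha e^{2\varphi/3}+\beta e^{-2\varphi/3}\big).\tag{4.1}$$

(ii) *$w=5/9$ and $V=V_0\,e^{\pm2\varphi/3}$.*

We will use the gauge $B=-A/3$, with $r=e^{2A/3}$, $\theta=2\varphi/3$ and $f=-4V/9$. In this gauge the curvature plays the role of the energy:

$$H_c=K+rf(\theta)-2\Omega\,r^\mu=-2k,\qquad\mu=-\tfrac12(1+3w)\in[-2,1].\tag{4.2}$$

For $\kappa=1$ and $q=\alpha e^\theta-\beta e^{-\theta}$, the solutions of (3.1) are spanned by $2q'^2-q^2$ and $q'$. These are exactly the potentials (4.1).

### 4.1 The integrable cases

For $w=\pm1/3$, that is $\mu=-1$ or $\mu=0$, an integral is given by (3.2) with $\kappa=1$. When $\mu=-1$ one must add the term $2\Omega q'$.

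For $w=5/9$ and $V=V_0e^{2\varphi/3}$, we return to the variables of Subsection 2.2. There

$$2H=\dot u\dot v+\varepsilon u^5v^2+cu^2v^2,\qquad\varepsilon=-\tfrac8{81}V_0,\quad c=\tfrac49k.$$

Put $X=u\dot v$, $Y=v\dot u$, $S=\varepsilon u^6v^3$ and $T=cu^3v^3$. Then $\Phi/v^3$ is a non-trivial quartic integral, where

$$\begin{aligned}\Phi={}&(X-Y)Y^3+S\Big(XY-\frac{X^2}8-\frac{Y^2}2\Big)+\frac{S^2}4\\&-\frac T2(X-Y)(X-4Y)+\frac{ST}2-\frac{T^2}{2S}(X-Y)^2.\end{aligned}\tag{4.3}$$

This is verified in Appendix B. The other sign follows by reflection of $\varphi$.

### 4.2 Reduction to the potentials (4.1)

Assume now that the model is integrable. A translation of $A$, combined with a rescaling of time, multiplies $k$ by any positive factor and leaves $V$ unchanged. So Lemma 1(iii) gives an integral that is polynomial in $k$.

Use the constraint to eliminate $k$ instead of $\Omega$. We obtain an integral of $H_c$ that is polynomial in $\Omega$ and is not a function of $H_c$ and $\Omega$. It is non-trivial for all but finitely many $\Omega$.

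By Lemma 1(iii) again, the system with $\Omega=0$ has a non-trivial integral. Theorem 1 with $\kappa=1$ now shows that $V$ has the form (4.1). This settles $w=\pm1/3$.

If $w=-1$, then $H_c=K+r(f-2\Omega)$. So $f-2\Omega$ must have the form (4.1) for infinitely many $\Omega$. This is impossible, because in (4.1) the square of the constant term is determined by the other coefficients.

It remains to treat non-integer $\mu\in(-2,1)$, and $w=1$.

### 4.3 Periods

Suppose that $\{I^0,H_0\}=0$ and $\{I^1,H_0\}+\{I^0,W\}=0$, with all coefficients in $\mathcal R$. Along an orbit of $H_0$, take a closed contour in complex time on which $\log u$ and $\log v$ return to their initial values. Integrating the second equation gives

$$\{I^0,\Pi\}=0,\qquad\Pi=\oint W\,dt.\tag{4.4}$$

The orbits of a given energy form a two-dimensional symplectic space. If $I^0$ is non-trivial, (4.4) shows that any two periods $\Pi$ are functionally dependent on this space, for generic energy.

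For non-integer $\mu$ we use Pochhammer contours around two zeros of $uv$. They have winding number zero around each zero, so they are admissible. If the integrand has non-integer exponents greater than $-1$ at both zeros, the period is a non-zero multiple of the ordinary integral between them.

### 4.4 Non-integer $\mu$

**The case $c_1\ne0$.** Fix a generic $\Omega\neq0$. Take an integral of $H_c$ whose leading term $I_0$ is not a function of $K$. By (2.3), we can apply (4.4) with $H_0=K$ and $W=rf-2\Omega r^\mu$.

On a free trajectory, Euler's beta integral gives

$$\oint u^av^b\,dt=C_{ab}\,M^{a+b+1}p^{-a-b-2}e^{(a-b)\psi},$$

with $C_{ab}\neq0$ for non-integer $a,b>-1$. Therefore

$$\Pi=M^2p^{-3}g(\psi)+C\,M^{\mu+1}p^{-\mu-2},$$

where $C\neq0$. The function $g$ is non-constant, because $f$ contains $e^{2\theta}$ or $e^{-2\theta}$.

Since $I_0$ is polynomial in $M$ and $\mu$ is not an integer, $I_0$ commutes with the two terms separately. The second term gives $\partial_\psi I_0=0$, and then the first gives $\partial_MI_0=0$. So $I_0$ is a function of $K$, a contradiction.

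Thus $rf=\alpha u+\beta v$, after renaming the constants. Expand the integral given by Lemma 1(iii) in powers of $\Omega$. We can then apply (4.4) with $H_0=K+\alpha u+\beta v$, a non-trivial $I^0$, and $W=(uv)^{\mu/2}$.

**The case $\alpha\beta\ne0$.** The orbits of $H_0$ are

$$u=-\beta\big((t-t_0)^2-d^2\big),\qquad v=-\alpha\big((t-t_0')^2-d'^2\big).$$

Their energy is $\alpha\beta\,(d^2+d'^2-(t_0-t_0')^2)$. At a fixed non-zero energy, small non-zero $d,d'$ are local coordinates on the space of orbits, and $t_0-t_0'$ stays away from zero.

The periods around the two zeros of $u$, and around the two zeros of $v$, are

$$d^{\mu+1}h(d,d'),\qquad d'^{\,\mu+1}h'(d,d'),$$

where $h,h'$ are analytic and non-zero at the origin. Since $\mu\ne-1$, their $(\mu+1)$-th roots have independent differentials at the origin. This is a contradiction.

**The case $\beta=0$.** The case $\alpha=0$ is its reflection. Now $\dot u$ is constant, and

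$$u=\dot u\,t,\qquad v=-\alpha(t-t_1)(t-t_2).$$

The energy is $\alpha\dot u(t_1+t_2)/2$. Fix it to a non-zero value, take $0<t_1<t_2$, and put $\epsilon=\mu/2$. Two periods are constant multiples of

$$(t_1+t_2)^{-\epsilon}\int|t(t-t_1)(t-t_2)|^\epsilon\,dt,$$

with the integral taken over $(0,t_1)$ and over $(t_1,t_2)$.

Both are homogeneous in $(t_1,t_2)$ of degree $\mu+1\neq0$. Being functionally dependent, they are proportional. By symmetry they are equal when $t_2=2t_1$, so their ratio is identically $1$.

As $t_1\to0$, the ratio of the second to the first tends to $\infty$ if $\epsilon>-1/2$. If $-1<\epsilon<-1/2$, it tends to

$$\frac{\mathrm B(\epsilon+1,\,-2\epsilon-1)}{\mathrm B(\epsilon+1,\,\epsilon+1)}.$$

The beta function is strictly decreasing in its second argument, so $-2\epsilon-1=\epsilon+1$. Thus $\mu=-4/3$ and $w=5/9$. This is case (ii).

### 4.5 Stiff matter

For $w=1$, choose $B=A$ and put $\varrho=2A/3$, $\theta=2\varphi/3$. The Hamiltonian is $H_0+W$, with

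$$H_0=\tfrac12(\dot\varrho^2-\dot\theta^2)+2ke^{2\varrho},\qquad W=e^{3\varrho}f(\theta).$$

Here $f=\sum f_\lambda e^{\lambda\theta}$ is non-constant and of the form (4.1).

A translation of $\varrho$ and a rescaling of time multiply $W$ by any positive constant. So Lemma 1(iii) provides a non-trivial $I^0$ for (4.4). The coefficients are now exponential polynomials in $\varrho,\theta$, and a contour is admissible if $\varrho$ returns to its initial value.

The orbits of $H_0$ are $e^\varrho=\text{const}\cdot\omega/\sinh\omega t$ and $\theta=\theta_0+\sigma t$, with energy $(\omega^2-\sigma^2)/2$. Take a contour that winds once around $t=0$ and once, in the opposite sense, around $t=i\pi j/\omega$. It is admissible, and its period is proportional to

$$\Pi_j=\sum_\lambda f_\lambda e^{\lambda\theta_0}(\lambda^2\sigma^2-\omega^2)(1-z_\lambda^j),\qquad z_\lambda=-e^{i\pi\lambda\sigma/\omega}.$$

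Let $\lambda\neq0$ be an extreme exponent of $f$. As $\theta_0$ tends to the corresponding infinity, $\Pi_j\sim e^{\lambda\theta_0}g_j(\sigma)$. The ratio $g_2/g_1=1+z_\lambda$ is not constant at a fixed non-zero energy.

Hence the Jacobian of $\Pi_1,\Pi_2$ with respect to $(\theta_0,\sigma)$ has the non-zero leading term $\lambda e^{2\lambda\theta_0}(g_1g_2'-g_2g_1')$. This contradicts (4.4) and completes the proof of Theorem 2. ∎

### 4.6 Dust and radiation

**Corollary 2.** *Let $n=3$ and $k=0$. Add a radiation term with fixed non-zero coefficient to the dust Lagrangian (2.1). The model is integrable only if $V$ is constant.*

*Proof.* The argument of Subsection 4.2 applies with the radiation coefficient in place of $k$. It shows that the models with dust alone and with radiation alone are both integrable.

By Corollary 1, $V$ is a combination of exponentials $e^{\lambda\varphi}$ with $\lambda\in\{0,\pm\frac12,\pm1,\pm\frac32\}$. By Theorem 1 with $\kappa=4$, either $V$ contains $e^{\pm5\varphi/3}$, or all its exponents lie in $\{0,\pm\frac23,\pm\frac43\}$. Only $\lambda=0$ is compatible with both. ∎

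## Appendix A. On the lemmas of Section 2

**Proof of Lemma 1.** (i) The first statement is the standard description of Killing tensors of the flat plane.

For the second, write $I_j=\sum_ic_i\dot u^i\dot v^{d-i}$. By induction on $j$, (2.3) says that $\partial_uc_{i-1}+\partial_vc_i$ lies in the given class for $0\le i\le d+1$, where $c_{-1}=c_{d+1}=0$. Hence $\partial_v^{i+1}c_i$ and $\partial_u^{d-i+1}c_i$ lie in that class. Both classes are closed under derivatives and primitives, so $c_i$ lies in it too.

(ii) Let $N$ be the least degree of a non-trivial integral. The operator

$$\mathcal E=2(x\partial_x+y\partial_y)+\kappa(\dot x\partial_{\dot x}+\dot y\partial_{\dot y})$$

acts on the finite-dimensional space of integrals of degree at most $N$. Choose an eigenvector $I$ modulo trivial integrals. By minimality, $I_0$ is not a multiple of a power of $K$. The eigenvalue is therefore $\lambda=2m+\kappa N$ for some $m\ge0$.

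Since $\mathcal EH^j=2\kappa jH^j$, we can subtract a trivial integral so that $(\mathcal E-\lambda)I=cH^j$, with $2\kappa j=\lambda$ and $2j\le N$. If $c\neq0$, this forces $2j=N$ and $(\mathcal E-\lambda)I_0=cK^j$. That is impossible, because $\mathcal E$ is diagonalizable on Killing tensors. So $\mathcal EI=\lambda I$, which gives the stated homogeneity.

(iii) Fix a linear right inverse of $G\mapsto\{G,K\}$ on its image, and extend it linearly. Solving (2.3) recursively expresses $I$ through finitely many constants, with polynomial dependence on $\varepsilon$. The remaining conditions are linear in these constants, with coefficients polynomial in $\varepsilon$.

For all but finitely many $\varepsilon$, the solution space has its generic dimension and has a basis polynomial in $\varepsilon$. By hypothesis, some element $I$ of this basis is not a polynomial in $H$ and $\varepsilon$.

Give $\varepsilon$ degree two. If $I=g(H)$ at $\varepsilon=0$, replace $I$ by $(I-g(H))/\varepsilon$. This lowers the degree, so the process stops at the required integral. ∎

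The arguments for (i) and (iii) apply equally to the flat kinetic term $\frac12(\dot\varrho^2-\dot\theta^2)$ that occurs for $w=1$, with its own Killing tensors.

**Proof of Lemma 2.** The exponent $\lambda$ is an integer, by Lemma 1(i). Normalize $f_0=1$ and put $\theta=i\vartheta$. This gives the Euclidean central problem with potential $r^\kappa$, whose orbits are bounded.

During one radial period, $g$ returns to its value and $\vartheta$ advances by an angle $\Theta$. Hence $\lambda\Theta\in2\pi\mathbb Z$ on a dense set of orbits, and by continuity $\Theta$ is constant. Its limits are $\pi$ for nearly radial orbits and $2\pi/\sqrt{\kappa+2}$ for nearly circular ones. So $\kappa=2$, $\Theta=\pi$, and $\lambda$ is even.

For a central potential, the terms of an integral with a given exponent form an integral. So does the coefficient of the highest power of $\theta$ among them. For $\kappa\ne2$, it follows that only the exponent zero occurs. Thus $I_0$ is a polynomial in $M$ and $K$. Subtract the corresponding polynomial in $M$ and $H$, and use induction on the degree. ∎

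## Appendix B. On the quartic integral (4.3)

Let a prime denote $uv\,d/dt$. The equations of motion give

$$v'=vX,\qquad X'=XY-5S-2T,\qquad Y'=XY-2S-2T,$$

$$S'=S(3X+6Y),\qquad T'=3T(X+Y).$$

We must show that $\Phi'-3X\Phi=0$. The six terms of (4.3), in order, contribute

$$\begin{aligned}
&3SY^2(Y-2X)-6TY^2(X-Y),\\
&-3SY^2(Y-2X)-S^2\big(\tfrac34X+3Y\big)-\tfrac32STX,\\
&S^2\big(\tfrac34X+3Y\big),\\
&6TY^2(X-Y)-\tfrac92STY-3T^2(X-Y),\\
&\tfrac32STX+\tfrac92STY,\\
&3T^2(X-Y).
\end{aligned}$$

Their sum is zero. The leading term of $\Phi/v^3$ is $-2M\dot u^3$, so the integral is non-trivial.
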